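\documentclass{amsart}
\usepackage{amssymb,amsmath}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\de}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\ZR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ZT}{\mathbb{T}}
\newcommand{\ZW}{\mathbb{W}}
\newcommand{\ce}{\mathcal E}
\newcommand{\cj}{\mathcal J}
\newcommand{\ch}{\mathcal H}
\newcommand{\cq}{\mathcal Q}
\newcommand{\step}[1]{\medskip\noindent{\bf #1}}

\title[A short proof of the $22/7$ restriction estimate]{A short proof of the $22/7$ restriction estimate using Katz--Tao constants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Wang and Wu that the restriction conjecture in $\ZR^3$ holds for exponents above $22/7$. We quote two results, both also used in their proof: the Furstenberg set estimate and the refined decoupling theorem. The main simplification is in the planar two-ends Furstenberg inequality. We count lines with multiplicity, and show that the Furstenberg set estimate controls the growth of their Katz--Tao constant when they are cut into shorter segments. The inequality then follows from a telescoping product.
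\end{abstract}

\maketitle

Let $S\subset\ZR^3$ be a compact $C^2$ surface, possibly with boundary, whose second fundamental form is positive definite. Write $\sigma_S$ for its surface measure, and
\[
E_Sf(x)=\int_Se^{ix\cdot\xi}f(\xi)\,d\sigma_S(\xi).
\]
Stein \cite{Stein} conjectured that $E_S$ maps $L^q(d\sigma_S)$ to $L^q(\ZR^3)$ for all $q>3$. This paper gives a simpler proof of the following result of Wang and Wu \cite[Theorem 0.2]{WW}.

\begin{theorem}\label{main}
For every $q>22/7$,
\[
\|E_Sf\|_{L^q(\ZR^3)}\le C_{q,S}\|f\|_{L^q(d\sigma_S)}.
\]
\end{theorem}

\subsection{Overview}

Since the work of Bourgain \cite{Bourgain}, the extension operator has been studied through wave packets. This splits the problem into a question about oscillation and a question about incidences of tubes. Wang and Wu answer the first with refined decoupling and induction on scales. They answer the second with Wolff's hairbrush \cite{Wolff}, in each plane of which they apply a new two-ends Furstenberg inequality. We keep this plan.

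Most of the work in \cite{WW} goes into deducing the planar inequality from the Furstenberg set estimate \cite{OS,RW}. That deduction uses uniform sets, branching functions, a broad-narrow argument, a dichotomy of Demeter and Wang \cite[Theorem 5.4]{DW}, and an induction on scales ending in three cases. The inequality was generalized in \cite{WW2}. O'Regan, Wu and Yi \cite{OWY} extended it to curves and gave the simplest earlier proof known to us. They replace the Demeter--Wang dichotomy by a scale selection lemma, which rests on a further incidence theorem. They retain uniformization and an induction on scales with a case distinction. None of these tools is needed in Section \ref{sec-plane}, which treats only the case relevant to Theorem \ref{main}.

Recent manuscripts of OpenAI obtain the full range $q>3$ for smooth surfaces \cite{OA1,OA2}, using a three-dimensional propagation theorem for the concentration of lines in ellipses. Another obtains restriction estimates as a consequence of local smoothing. We rely on \cite{Temur,XW} for accounts of these arguments, and use none of their results.

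\subsection{Tools for incidence}

The Katz--Tao constant of a family of lines in the plane is the least $K$ such that every $w\times1$ rectangle with $w\ge\de$ contains at most $Kw/\de$ of them. Shade an $s$-dimensional set of segments of length $r$ on each line. We count these segments \emph{with multiplicity}, and ask how many lie in a $w\times r$ rectangle.

The lines concerned lie in a $(w/r)\times1$ rectangle. Stretch this to the unit square. The small rectangle becomes an $r$-square, and at resolution $r$ the stretched lines have Katz--Tao constant $Kw/\de$. By the Furstenberg set estimate, a typical $r$-square is shaded by at most about $r^{-(1-s)/2}Kw/\de$ of them. This holds for every $w$. So, after a few are discarded, the segments have Katz--Tao constant at most about $r^{-(1-s)/2}K$.

The conclusion has the same form as the hypothesis, so the step can be repeated with a different $s$. When the segments reach length $\de$, their Katz--Tao constant bounds the multiplicity of the shading. The case $w=\de$ of the stretching appears in \cite{WW}. There, and in \cite{OWY}, one then passes to \emph{distinct} segments in an $r$-ball, and needs a dichotomy to deal with their possible concentration. Keeping all widths $w$ and all multiplicities removes this need. Our step, Lemma \ref{propagation}, is a planar counterpart of the much harder propagation theorem of \cite{OA1}, as stated in \cite[Section 2.1]{Temur}.

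To find the scales, we make the maximal choice of interval from the usual two-ends reduction once for each $s=\e,2\e,\dots,1$. This is a pointwise substitute for the multi-scale decompositions of \cite{Shmerkin,OS}.

\subsection{Tools for oscillation}

As in \cite{WW}, we interpolate an $L^2$ bound with the refined decoupling theorem of \cite{GIOW}. That theorem builds on \cite{BD} and was found independently by Du and Zhang. The two-ends induction goes back to Wolff \cite{Wolff2} and Tao \cite{Tao2}. We run it with a greedy removal of segments, and with an $\ell^p$ variant of a norm of Guth \cite{Guth} that avoids real interpolation.

\subsection{Outline of the paper and notations}

Section \ref{sec-prelim} restates the Furstenberg set estimate as a multiplicity bound. Sections \ref{sec-plane} and \ref{sec-brush} prove the two-ends inequalities in $\ZR^2$ and $\ZR^3$. Section \ref{sec-fourier} sets up wave packets, and Section \ref{sec-restriction} proves the local restriction estimate. The appendix carries out Tao's $\e$-removal argument for $C^2$ surfaces. Apart from textbook facts, only Theorems \ref{RW} and \ref{refined} are used without proof.

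\medskip

\noindent{\bf Notations:} Dyadic intervals and cubes are half-open. The scales $\de,\rho,r$ are powers of $2$. Implicit constants may depend on fixed parameters such as $\e$ and $s$, but not on scales or cardinalities. The scale $\de$ is always small enough in terms of the fixed parameters. We write $A\lessapprox B$ if $A\lesssim(\log\frac1\de)^CB$ for such a constant $C$.

\section{Preliminaries in incidence geometry}\label{sec-prelim}

A {\bf line} in $\ZR^{d+1}$, $d\in\{1,2\}$, is the graph of a map $\ell(t)=a_\ell+tv_\ell$ with {\bf coefficients} $a_\ell,v_\ell\in\ZR^d$. We call $t$ the time and $v_\ell$ the slope. Families of lines are finite and have bounded coefficients; implicit constants may depend on the bound. No separation is assumed. A line may be repeated, and its copies then count as different members.

\begin{definition}[Shading]
A {\bf shading} of a family $L$ at scale $\de$ assigns to each $\ell\in L$ a set of times $Y(\ell)\subset\de\ZZ\cap[0,1)$. We identify $Y$ with the set of its {\bf incidences} $(\ell,t)$, $t\in Y(\ell)$, so that $\#Y=\sum_\ell\#Y(\ell)$.

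The {\bf cell} of $(\ell,t)$ is the dyadic $\de$-cube containing $(\ell(t),t)$. The set of cells of $Y$ is $\ce(Y)$. The {\bf multiplicity} of a cell is the number of incidences having that cell.
\end{definition}

\begin{definition}[Two-ends]
Let $\de\le\rho\le1$. A shading is {\bf $(\rho,\kappa)$-two-ends} if $\#(Y(\ell)\cap I)\le\kappa\,\#Y(\ell)$ for all $\ell$ and all dyadic intervals $I$ of length $\rho$.
\end{definition}

\begin{definition}[Katz--Tao constant]
For an interval $I\subset[0,1)$, put $\|\ell\|_I=\sup_{t\in I}|\ell(t)|$. For a family $L$ of lines in $\ZR^2$, put
\[
K_\de(L,I)=\sup_{w\ge\de}\ \sup_{\ell_0}\ \frac\de w\,\#\{\ell\in L:\|\ell-\ell_0\|_I\le w\},
\]
where $\ell_0$ ranges over all lines. We omit $I$ when $I=[0,1)$.
\end{definition}

Since lines are affine, for intervals $J\subset I$ we have
\begin{equation}\label{trivial}
\|\ell\|_I\le\frac{2|I|}{|J|}\|\ell\|_J,\qquad\text{and hence}\qquad K_\de(L,J)\le\frac{2|I|}{|J|}K_\de(L,I).
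\end{equation}

Our geometric input is the Furstenberg set estimate of Ren and Wang.

\begin{theorem}[\cite{RW}, Theorem 4.1]\label{RW}
Given $s\in(0,1]$ and $\e>0$, there is $\eta_0>0$ such that the following holds for all small $r$. Let $L$ be a nonempty family of lines in $\ZR^2$ with coefficients in $[0,1)^2$, at most one in each dyadic $r$-square. Let $Y$ be a shading at scale $r$ with $\#Y(\ell)\ge M>0$ for all $\ell$. Suppose that for each dyadic $u\in[r,1]$:
\begin{enumerate}
\item every dyadic $u$-square contains the coefficients of at most $r^{-\eta_0}u\,\#L$ lines;
\item every dyadic $u$-interval contains at most $r^{-\eta_0}u^sM$ points of each $Y(\ell)$.
\end{enumerate}
Then $\#\ce(Y)\ge r^{\e-(1+s)/2}M$.
\end{theorem}

This is the dual form of the cited theorem for a one-dimensional set of points. Indeed, the point $(v_\ell,a_\ell)$ lies on the line of slope $-t$ and intercept $\ell(t)$, so our cells correspond to the dyadic tubes of \cite{RW}. The sets $Y(\ell)$ can be trimmed to the common size $\lceil M\rceil$.

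We turn this into a multiplicity bound by the standard device of random translations; compare \cite[Section 3]{DW} and \cite{WW2}.

\begin{lemma}\label{rich}
Given $s\in(0,1]$ and $\e>0$, there is $\eta>0$ such that the following holds for all small $r$. Let $L$ be a family of lines in $\ZR^2$ with coefficients in $[0,\frac12)^2$ and $K_r(L)\le K$. Let $Y$ be a shading at scale $r$ such that $\#(Y(\ell)\cap I)\le M|I|^s$ for all $\ell$ and all dyadic $I$ with $r\le|I|\le1$. Then at most $r^\eta M\#L$ incidences lie in cells of multiplicity greater than
\[
\mu:=r^{-(1-s)/2-\e}K.
\]
\end{lemma}

\begin{proof}
Take $\eta_0$ from Theorem \ref{RW} with $\e/2$ in place of $\e$, and let $\eta=\min\{\eta_0/2,\e/8\}$. Let $Y'$ consist of the incidences in question, so that $\#\ce(Y')\le M\#L/\mu$. Suppose that $\#Y'>r^\eta M\#L$. Then the family $L'$ of lines with $\#Y'(\ell)\ge r^\eta M/2$ satisfies
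\[
r^\eta\#L/2\le\#L'\le K/r.
\]

Let $k=\lceil K/(r\#L')\rceil$. Choose lines $\ell_1,\dots,\ell_k$ independently, with coefficients uniform in $[0,\frac12)^2$. Let $P$ consist of the lines $\ell+\ell_j$, for $\ell\in L'$ and $j\le k$, each shaded by $Y'(\ell)$. Then $\#P\ge K/r$. Adding a fixed line to a family at most doubles the number of cells, so $P$ has at most
\begin{equation}\label{few-cells}
2k\,M\#L/\mu\le8\,r^{\e-\eta-(1+s)/2}M
\end{equation}
cells.

Identify lines with their coefficients. For $\ell\in P$ and dyadic $u\in[r,1]$, let $n_u(\ell)$ count the members of $P$ in the dyadic $u$-square containing $\ell$. The translate of $L'$ to which $\ell$ belongs contributes at most $2Ku/r\le2u\#P$. The other translates contribute at most $4u^2\#P$ in expectation. Summing over $\ell$ and $u$, we may fix the $\ell_j$ so that at least half of the $\ell\in P$ satisfy
\[
\sum_u n_u(\ell)/u\lesssim\log(1/r)\,\#P.
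\]
Keep only these lines. The $r$-squares containing fewer than $r^2\#P/4$ of them account for at most $\#P/4$ lines. So for some $h$, the $r$-squares containing between $h$ and $2h$ of them account for $\gtrsim\#P/\log(1/r)$ lines. Form $P'$ by choosing one kept line from each such square. Every dyadic $u$-square then contains $\lesssim u\log^2(1/r)\,\#P'$ members of $P'$.

Thus Theorem \ref{RW} applies to $P'$, with $r^\eta M/2$ in place of $M$. It gives at least $\frac12r^{\e/2+\eta-(1+s)/2}M$ cells, which contradicts \eqref{few-cells} for small $r$.
\end{proof}

\section{The two-ends Furstenberg inequality in the plane}\label{sec-plane}

We now prove a version of \cite[Theorem 2.1]{WW}. The product $\de N$ plays the role of the density $\lambda$ there.

\begin{theorem}\label{plane}
Let $\e=1/n$ for an integer $n\ge2$. Let $L$ be a family of lines in $\ZR^2$ with $K_\de(L)\le m$. Let $Y$ be a $(\rho,\de^{2\e})$-two-ends shading at scale $\de$, with $\#Y(\ell)\ge N>0$ for all $\ell$. Then
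\[
\#\ce(Y)\gtrsim\de^{3\e}m^{-1}(\rho\de N)^{1/2}\,\#Y.
\]
\end{theorem}

The proof iterates the next lemma.

\begin{lemma}\label{propagation}
Let $s,\e,\eta,r$ be as in Lemma \ref{rich}. Let $I\subset[0,1)$ be a dyadic interval, and let $L$ be a family of lines in $\ZR^2$ with $K_\de(L,I)\le K$. For each $\ell\in L$, let $\cj(\ell)$ be a set of dyadic subintervals of $I$ of length $r|I|$. Suppose that every dyadic $I'\subset I$ contains at most $M(|I'|/|I|)^s$ members of each $\cj(\ell)$.

Then, after deleting $O(\log(1/\de)\,r^\eta M\#L)$ of the pairs $(\ell,J)$ with $J\in\cj(\ell)$, we have
\[
K_\de\big(\{\ell:J\in\cj(\ell)\},J\big)\lesssim r^{-(1-s)/2-\e}K\qquad\text{for every }J.
\]
\end{lemma}

\begin{proof}
After an affine change of time, we may assume $I=[0,1)$. Fix a dyadic $w\in[\de,1]$, and tile the coefficient plane by squares of side $w/(2r)$. Let $\Lambda$ be the part of $L$ in one tile, and let $\ell_\Lambda$ be the lower left corner of that tile. The stretched lines
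\[
\tilde\ell=(r/w)(\ell-\ell_\Lambda),\qquad\ell\in\Lambda,
\]
form a family $\tilde\Lambda$ with coefficients in $[0,\frac12)^2$. A distance $u\ge r$ after stretching is a distance $uw/r\ge\de$ before it. Hence $K_r(\tilde\Lambda)\le Kw/\de$.

Shade $\tilde\ell$ at scale $r$ by the left endpoints of the intervals in $\cj(\ell)$. By Lemma \ref{rich}, at most $r^\eta M\#\Lambda$ pairs $(\ell,J)$ correspond to cells of multiplicity greater than
\[
\mu_w:=r^{-(1-s)/2-\e}Kw/\de.
\]
Delete these pairs, for all tiles and all $w$ at once. The number deleted is as claimed.

Now fix $J$, a line $\ell_0$ and a dyadic $w\in[\de,1]$. Consider the surviving pairs $(\ell,J)$ with $\|\ell-\ell_0\|_J\le w$. By \eqref{trivial}, $\|\ell-\ell_0\|_I\le2w/r$, so these lines occupy $O(1)$ tiles. Within one tile, the values of $\tilde\ell$ at the left endpoint of $J$ lie in an interval of length $2r$. They therefore give at most three cells, each of multiplicity at most $\mu_w$. So there are $O(\mu_w)$ such pairs, as required.

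Other $w\in[\de,1]$ can be rounded up. For $w>1$ it suffices that $\#L\lesssim K/\de$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{plane}]
We may assume $L\neq\varnothing$. Put $s_i=i\e$ for $1\le i\le n$.

\step{Step 1: Choosing the scales.}
For each incidence $(\ell,t)$, let $I_i(\ell,t)$ maximize
\[
|I|^{-s_i}\,\#(Y(\ell)\cap I)
\]
among the dyadic intervals $I\ni t$ with $\de\le|I|\le1$. In case of a tie, take the shortest. By pigeonholing, there are $Y_1\subset Y$ with $\#Y_1\gtrapprox\#Y$ and dyadic numbers $r_i,N_i$ such that, for all $(\ell,t)\in Y_1$ and all $i$,
\begin{equation}\label{types}
|I_i(\ell,t)|=r_i,\qquad N_i\le\#\big(Y(\ell)\cap I_i(\ell,t)\big)<2N_i.
\end{equation}
These counts refer to the original shading $Y$, so later deletions do not affect them.

Fix an incidence of $Y_1$. Compare $I_i$ with $I_{i+1}$ at the exponent $s_i$ and at the exponent $s_{i+1}$. The product of the two inequalities gives $r_i\ge r_{i+1}$. The second inequality alone gives
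\begin{equation}\label{ratio}
N_i\le2(r_i/r_{i+1})^{s_i+\e}N_{i+1}.
\end{equation}
Since $s_n=1$, we have $r_n=\de$ and $N_n=1$. Comparing $I_1$ with $[0,1)$ gives $\#(Y(\ell)\cap I_1)\ge\de^\e\#Y(\ell)$. Together with the two-ends condition, this shows
\begin{equation}\label{top}
r_1>\rho,\qquad N_1\ge\de^\e N/2.
\end{equation}

\step{Step 2: Passing from $r_i$ to $r_{i+1}$.}
For a large constant $C$, define
\[
K_1=2m/r_1,\qquad K_{i+1}=C\de^{-\e^2}(r_i/r_{i+1})^{(1-s_i)/2}K_i.
\]
We construct $Y_1\supset Y_2\supset\dots\supset Y_n$ with $\#Y_{i+1}\ge\#Y_i/2$ such that, for every dyadic interval $I$ of length $r_i$,
\begin{equation}\label{invariant}
K_\de(L_i(I),I)\le K_i,\qquad\text{where }L_i(I)=\{\ell:Y_i(\ell)\cap I\ne\varnothing\}.
\end{equation}
For $i=1$ this follows from \eqref{trivial}. Given $Y_i$, put $r=r_{i+1}/r_i$. If $r\ge\de^{\e^2}$, take $Y_{i+1}=Y_i$ and use \eqref{trivial} again.

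Suppose $r<\de^{\e^2}$, and fix $I$. For $\ell\in L_i(I)$, let $\cj(\ell)$ consist of the dyadic $r_{i+1}$-intervals in $I$ that meet $Y_i(\ell)$. By \eqref{types}, each contains between $N_{i+1}$ and $2N_{i+1}$ points of $Y(\ell)$. If a dyadic $I'\subset I$ contains one of them, then it contains some $t\in Y_i(\ell)$. As $I=I_i(\ell,t)$, maximality gives
\[
\#(Y(\ell)\cap I')\le2N_i(|I'|/|I|)^{s_i}.
\]
So Lemma \ref{propagation} applies to $L_i(I)$ with $s=s_i$, $M=2N_i/N_{i+1}$, and $\e^2$ in place of $\e$.

Apply it for every $I$. For each deleted pair $(\ell,J)$, remove the times in $J$ from $Y_i(\ell)$. The remaining shading $Y_{i+1}$ satisfies \eqref{invariant}. The number of incidences removed is
\[
\lesssim\log(1/\de)\,r^\eta\sum_IN_i\,\#L_i(I)\le\log(1/\de)\,\de^{\eta\e^2}\,\#Y,
\]
by \eqref{types}. Since $\#Y_i\gtrapprox\#Y$, fewer than $\#Y_i/2$ incidences are removed.

\step{Step 3: Multiplying the losses.}
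We have $\prod_{i<n}(r_i/r_{i+1})=r_1/\de$. By \eqref{ratio} and \eqref{top},
\[
\prod_{i<n}(r_i/r_{i+1})^{s_i}\gtrsim\de^\e N_1\gtrsim\de^{2\e}N.
\]
Therefore
\[
K_n\lesssim\de^{-\e}\,\frac m{r_1}\Big(\frac{r_1}\de\Big)^{1/2}(\de^{2\e}N)^{-1/2}\le\de^{-2\e}m(\rho\de N)^{-1/2}.
\]
Lines sharing a cell at time $t$ stay within $O(\de)$ of each other on $[t,t+\de)$. So by \eqref{invariant}, every cell of $Y_n$ has multiplicity $O(K_n)$. Hence $\#\ce(Y)\gtrsim\#Y_n/K_n\gtrapprox\#Y/K_n$, which proves the theorem.
\end{proof}

\section{The two-ends hairbrush in three dimensions}\label{sec-brush}

A family of lines in $\ZR^3$ is {\bf $m$-parallel} if each dyadic $\de$-square contains the slopes of at most $m$ members. The next result is an incidence form of \cite[Lemma 3.1]{WW}. We choose a stem whose typical angle is largest, so no induction on the angle is needed.

\begin{theorem}\label{brush}
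Let $\e=1/n$ for an integer $n\ge2$. Let $L$ be an $m$-parallel family of lines in $\ZR^3$, and let $Y$ be a $(\rho,\de^{3\e})$-two-ends shading at scale $\de$. Then
\[
\#Y\lesssim\de^{-\e}\rho^{-3/7}\de^{-5/7}\big(m\,\#\ce(Y)\big)^{4/7}(\#L)^{3/7}.
\]
\end{theorem}

\begin{proof}
We may assume $Y\neq\varnothing$.

\step{Step 1: Pruning.}
Choose $N$ so that the lines with $N\le\#Y(\ell)<2N$ carry a set $Y_1$ of $\gtrapprox\#Y$ incidences. Put $\mu=\#Y_1/(4\#\ce(Y))$. Repeatedly delete from $Y_1$ any line with fewer than $N/4$ incidences, and any cell of multiplicity less than $\mu$. At most $\#Y_1/2$ incidences are lost. We are left with a nonempty family $L_2$ and a shading $Y_2$, in which every line has at least $N/4$ incidences and every cell has multiplicity at least $\mu$.

Since $N\gtrapprox\#Y/\#L$ and $\mu\gtrapprox\#Y/\#\ce(Y)$, it suffices to prove
\begin{equation}\label{brush-goal}
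\mu^2N^{3/2}\lessapprox\de^{-3\e}\rho^{-3/2}\de^{-5/2}m^2.
\end{equation}

\step{Step 2: Choosing the stem.}
Two lines of $L_2$, possibly equal, \emph{meet} at time $t$ if both are shaded by $Y_2$ at $t$ and have the same cell there. Their \emph{angle} is the dyadic number $\al$ with $\al\le\de+|v_\ell-v_{\ell'}|<2\al$. Thus $\de\le\al\lesssim1$.

Pigeonholing twice, we find for each $\ell\in L_2$ an angle $\al(\ell)$ and a set $Z(\ell)\subset Y_2(\ell)$ with $\#Z(\ell)\gtrapprox N$, such that at each time of $Z(\ell)$ the line $\ell$ meets $\gtrapprox\mu$ lines at angle $\al(\ell)$.

Choose $\ell_0$ with $\al:=\al(\ell_0)$ as large as possible. Let $\ch$ be the family of lines that meet $\ell_0$ at angle $\al$. If $\ell\in\ch$ meets $\ell_0$ at time $t_\ell$, then
\begin{equation}\label{hair}
\ell(t)-\ell_0(t)=(t-t_\ell)(v_\ell-v_{\ell_0})+O(\de).
\end{equation}
So $\ell$ meets $\ell_0$ at $O(1/\al)$ times, and therefore $\#\ch\gtrapprox\al\mu N$.

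Let $U$ be the set of cells of the pairs $(\ell,t)$ with $\ell\in\ch$ and $t\in Z(\ell)$. Since $\al(\ell)\le\al$, each cell of $U$ is shaded by $\gtrapprox\mu$ lines of $L_2$ with slope within $4\al$ of $v_{\ell_0}$. There are $O(m\al^2\de^{-2})$ such lines in total, each with fewer than $2N$ incidences. Hence
\begin{equation}\label{U-upper}
\#U\lessapprox m\al^2\de^{-2}N/\mu.
\end{equation}

\step{Step 3: Splitting the hairbrush into planes.}
For $\ell\in\ch$, let $Z'(\ell)=\{t\in Z(\ell):|t-t_\ell|\ge\rho\}$. A dyadic $\rho$-interval contains at most $2\de^{3\e}N$ points of $Y(\ell)$. So $\#Z'(\ell)\gtrapprox N$, and $Z'$ is $(\rho,\de^{2\e})$-two-ends.

Take $\al/\de$ equally spaced unit vectors $e\in\ZR^2$. Partition $\ch$ into families $\ch_e$ such that $|(v_\ell-v_{\ell_0})\cdot e^\perp|\lesssim\de$ for $\ell\in\ch_e$. Let $U_e\subset U$ be the set of cells of $Z'$ on $\ch_e$.

Consider the planar lines $(\ell-\ell_0)\cdot e$, $\ell\in\ch_e$, shaded by $Z'$. Those within $w\geq\de$ of a given line on $[0,1)$ come from slopes $v_\ell$ in an $O(w)\times O(\de)$ rectangle. So their Katz--Tao constant is $O(m)$. Each cell of $U_e$ gives rise to $O(1)$ planar cells. By Theorem \ref{plane},
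\begin{equation}\label{Ue}
\#U_e\gtrapprox\de^{3\e}m^{-1}(\rho\de N)^{1/2}N\,\#\ch_e.
\end{equation}

Suppose the cell with lowest corner $(x,t)$ belongs to $U_e$, and put $y=x-\ell_0(t)$. By \eqref{hair}, $|y\cdot e^\perp|\lesssim\de$ and $|y|+\de\gtrsim\rho\al$. This confines $e$ to two arcs of length $O(\de/(\rho\al))$. So each cell belongs to $O(1/\rho)$ of the sets $U_e$. Summing \eqref{Ue} over $e$, we get
\[
\#U\gtrapprox\rho\,\de^{3\e}m^{-1}(\rho\de N)^{1/2}N\cdot\al\mu N.
\]
Comparing this with \eqref{U-upper} and using $\al\lesssim1$ gives \eqref{brush-goal}.
\end{proof}

\section{Preliminaries in Fourier analysis}\label{sec-fourier}

From now on $p=22/7$, so that $p/2-1=4/7$.

Near any of its points, $S$ lies in an affine image of the graph of $\frac12|\xi|^2+h(\xi)$, where $h$ is $C^2$ and $h,\nabla h,D^2h$ vanish at $0$. (At a boundary point, first extend the surface.) Cutting $h$ off smoothly to a small ball makes its Hessian uniformly small. By compactness, it suffices to treat
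\[
E_\Phi f(x,t)=\int_{\ZR^2}e^{i(x\cdot\xi+t\Phi(\xi))}f(\xi)\,d\xi
\]
for $f$ supported in a fixed bounded set, where $\Phi\in C^2(\ZR^2)$ and $\|D^2\Phi-\mathrm{Id}\|\le\frac12$ everywhere. We fix such a $\Phi$. Its gradient is bi-Lipschitz.

For $R$ a power of $4$, let $B_R=[0,R)^3$ and
\[
\|f\|_{(R)}^p=\sum_\theta|\theta|\Big(\frac1{|\theta|}\int_\theta|f|^2\Big)^{p/2}=R^{4/7}\sum_\theta\|f\|_{L^2(\theta)}^p,
\]
where $\theta$ runs over the dyadic $R^{-1/2}$-squares. By Jensen's inequality,
\begin{equation}\label{monotone}
\|f\|_{(R')}\le\|f\|_{(R)}\le\|f\|_p\qquad\text{for }R'\le R.
\end{equation}

\begin{definition}
A number $\ga\ge0$ is {\bf admissible} if for every $D$ there is $C$ such that
\begin{equation}\label{local}
\int_{B_R}|E_\Phi f|^p\le CR^\ga\|f\|_{(R)}^p
\end{equation}
for all $R\in\{1,4,16,\dots\}$ and all $f$ supported in $B(0,D)$.
\end{definition}

The right side depends only on $|f|$, so \eqref{local} then holds on every translate of $B_R$. Since $\|f\|_1\lesssim\|f\|_2\lesssim\|f\|_{(R)}$, the number $3$ is admissible.

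Rapid decay of wave packets requires more than two derivatives of the phase. The next lemma allows us to smooth it.

\begin{lemma}\label{phase}
Let $\Psi$ be real with $|\Phi-\Psi|\lesssim1/R$. Then for this $R$, the best constants in \eqref{local} for $E_\Phi$ and $E_\Psi$ are comparable.
\end{lemma}

\begin{proof}
Apply the triangle inequality on $B_R$ to
\[
E_\Phi f=\sum_{k\ge0}\frac{(it/R)^k}{k!}\,E_\Psi\big(R^k(\Phi-\Psi)^kf\big).
\]
Then exchange $\Phi$ and $\Psi$.
\end{proof}

Given a large $R$, let $\Psi$ be the convolution of $\Phi$ with a standard even mollifier at scale $R^{-1/2}$. Then
\begin{equation}\label{Psi}
|\Psi-\Phi|\lesssim R^{-1},\quad|\nabla\Psi-\nabla\Phi|\lesssim R^{-1/2},\quad|D^j\Psi|\lesssim_jR^{(j-2)/2}\quad(j\ge2).
\end{equation}
Fix a real $\phi\in C_c^\infty((-1,1)^2)$ with $\sum_{k\in\ZZ^2}\phi(\xi-k)^2=1$. For an index $T=(c,y)\in R^{-1/2}\ZZ^2\times R^{1/2}\ZZ^2$, put
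\[
\phi_T(\xi)=\frac{R^{1/2}}{2\pi}e^{-iy\cdot\xi}\phi\big(R^{1/2}(\xi-c)\big),\qquad F_T=E_\Psi\phi_T.
\]
Fix $\be\in(0,\frac1{10}]$ and a dyadic $\de\sim R^{\be-1/2}$. We also write $T$ for the tube
\[
\{(x,t):0\le t<R,\ |x-y+t\nabla\Phi(c)|\le\de R\}.
\]
Only indices with $|c|\le D+2$ will occur.

\begin{lemma}\label{packets}
The wave packets have the following properties.
\begin{enumerate}
\item If $f\in L^2$ is supported in $B(0,D)$ and $a_T=\langle f,\phi_T\rangle$, then $f=\sum a_T\phi_T$ and
\[
R^{4/7}\sum_c\Big(\sum_y|a_{c,y}|^2\Big)^{p/2}\lesssim\|f\|_{(R)}^p.
\]
\item Let $g=\sum_{T\in\ZW}b_T\phi_T$, where $|b_T|\le1$ and each $c$ occurs at most $m$ times in $\ZW$. Then $\|g\|_2^2\lesssim\#\ZW$ and $\|g\|_{(R)}^p\lesssim(Rm)^{4/7}\#\ZW$.
\item For $z\in B_R$, we have $\sum_{T\not\ni z}|F_T(z)|\lesssim R^{-100}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), expand $f\,\phi(R^{1/2}(\cdot-c))$ in a Fourier series on the square of side $2\pi R^{-1/2}$ centered at $c$. Multiply by $\phi(R^{1/2}(\cdot-c))$ and sum over $c$. The bound follows from Parseval's identity and the bounded overlap of the supports. The same two facts give $\|g\|_2^2\lesssim\#\ZW$ and $\|g\|_{L^2(\theta)}^2\lesssim m$, which imply (2).

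For (3), substitute $\xi=c+R^{-1/2}\omega$. By \eqref{Psi}, for $|t|\le R$ the phase is a constant, plus $R^{-1/2}(x-y+t\nabla\Phi(c))\cdot\omega$, plus a function with bounded derivatives of every order on $(-1,1)^2$. Integration by parts gives
\[
|F_T(x,t)|\lesssim_jR^{-1/2}\big(1+R^{-1/2}|x-y+t\nabla\Phi(c)|\big)^{-j}.
\]
Take $j$ large, and sum over $y$ and the $O(R)$ values of $c$.
\end{proof}

Our analytic input is the refined decoupling theorem in $\ZR^3$ at the exponent $4$.

\begin{theorem}[\cite{GIOW}, Theorem 4.2]\label{refined}
Let $\ZW$ be a set of tubes meeting $B_R$, and let $\frac12\le|b_T|\le1$ for $T\in\ZW$. Let $X\subset B_R$ be a union of $R^{1/2}$-cubes, each of which meets at most $\mu$ tubes of $\ZW$, where $\mu\ge1$. Then
\[
\int_X\Big|\sum_{T\in\ZW}b_TF_T\Big|^4\lesssim R^\be\mu\,\#\ZW.
\]
\end{theorem}

In \cite{GIOW} the right side is $R^\be\mu\sum\|g_T\|_4^4$, for wave packets $g_T$ of comparable $L^4$ norm associated with a strictly convex $C^2$ surface of curvature $\sim1$. Here we take $g_T=b_T\chi(t/R)F_T$, where $\chi$ is Schwartz, $|\chi|\ge1$ on $[0,1]$, and $\hat\chi$ has compact support. Then $\|g_T\|_4\sim1$. By \eqref{Psi}, the Fourier support of $g_T$ lies within $O(1/R)$ of an $O(R^{-1/2})$-cap of the graph of $\Phi$. So the theorem is used for one fixed surface.

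\section{The restriction estimate}\label{sec-restriction}

By \eqref{monotone} and Lemma \ref{removal} below, Theorem \ref{main} follows from the next result.

\begin{theorem}\label{local-thm}
Every $\ga>0$ is admissible.
\end{theorem}

Let $\ga$ be admissible, and let $\be=1/k$ for an integer $k\ge10$. We will show that every number greater than
\[
\ga'=\max\{(1-\be)\ga+2\be^2,\ 3\be\}
\]
is admissible. The infimum $\ga_0$ of the admissible numbers then satisfies $\ga_0\le\max\{(1-\be)\ga_0+2\be^2,3\be\}$. This forces $\ga_0\le3\be$, and letting $\be\to0$ proves the theorem.

Let $R$ be large. Put $\e=\be^2$, and let $\rho\sim R^{-\be}$ be a power of $\frac14$. Recall that $\de\sim R^{\be-1/2}$, so $\de\le\rho$. By Lemma \ref{phase}, it suffices to estimate $E_\Psi f=\sum a_TF_T$ on $B_R$ when $\|f\|_{(R)}=1$. In that case $|a_T|\lesssim1$.

There are $O(R^2)$ tubes that meet $B_R$. The other tubes, and those with $|a_T|\le R^{-10}$, contribute $O(1)$ to the $L^p(B_R)$ norm. Split the rest into $O(\log^2R)$ nonempty families $\ZT$, each with parameters $a$ and $m$ such that:
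\begin{enumerate}
\item $a_T=ab_T$ with $\frac12\le|b_T|\le1$ for all $T\in\ZT$;
\item every $c$ that occurs in $\ZT$ occurs between $m/2$ and $m$ times.
\end{enumerate}
Fix one family, and put
\[
F=\sum_{T\in\ZT}b_TF_T,\qquad W=(Rm)^{4/7}\#\ZT\ge1.
\]
By Lemma \ref{packets}(1), $a^pW\lesssim1$. So it suffices to prove $\int_{B_R}|F|^p\lessapprox R^{\ga'}W$.

Divide $B_R$ into dyadic $\de R$-cubes $Q$. Those with $\int_Q|F|^p\le R^{-2}$ contribute $O(1)$. The others fall into $O(\log R)$ classes, in each of which $\int_Q|F|^p$ varies by a factor of at most $2$. Fix a class $\cq$. It now suffices to find a union $X$ of at least half of the cubes of $\cq$ such that
\begin{equation}\label{goal}
\int_X|F|^p\lesssim R^{\ga'}W.
\end{equation}

\subsection{A greedy two-ends reduction}

To each $T=(c,y)\in\ZT$, attach the $O(1)$ lines
\[
\ell(t)=y/R-t\nabla\Phi(c)+\de j,\qquad j\in\ZZ^2,\ |j|\le C.
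\]
For a large enough constant $C$, whenever $T$ meets $Q$, the cube $R^{-1}Q$ is the cell of $(\ell,t)$ for one of these lines $\ell$ and some $t\in\de\ZZ\cap[0,1)$. The family $L$ of all attached lines has $\#L\lesssim\#\ZT$. It is $O(\de^2Rm)$-parallel, because $\nabla\Phi$ is bi-Lipschitz.

Shade each $\ell\in L$ at all the times when its cell is $R^{-1}Q$ for some $Q\in\cq$. As long as some dyadic $\rho$-interval contains more than a fraction $\de^{3\e}$ of the times currently shaded on $\ell$, remove that interval from the shading of $\ell$. Each removal multiplies the number of shaded times by less than $1-\de^{3\e}$. So the process stops after
\[
O(\de^{-3\e}\log R)=O(R^{2\be^2})
\]
steps. The final shading $Y$ is $(\rho,\de^{3\e})$-two-ends, and $\#\ce(Y)\le\#\cq$. By Theorem \ref{brush},
\begin{equation}\label{incidences}
\#Y\lesssim\de^{-\e}\rho^{-3/7}\de^{3/7}(Rm\,\#\cq)^{4/7}(\#\ZT)^{3/7}.
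\end{equation}

Call a dyadic $\rho$-interval $I\subset[0,1)$ {\bf heavy} for $T$ if it was removed from a line attached to $T$, and {\bf light} otherwise. On the slab $\{t\in RI\}$, write $F=F^h+F^l$, where the two sums run over the tubes for which $I$ is heavy and light respectively.

\subsection{The non-two-ends part}

Let $B\subset B_R$ be a dyadic $\rho R$-cube in the slab $\{t\in RI\}$. Let $\ZT_B$ consist of the tubes that meet $B$ and for which $I$ is heavy. A tube meets $O(1)$ such cubes in each slab, so
\[
\sum_B\#\ZT_B\lesssim R^{2\be^2}\#\ZT.
\]
Put $g_B=\sum_{T\in\ZT_B}b_T\phi_T$, which is supported in $B(0,D+4)$. On $B$ we have $F^h=E_\Psi g_B+O(R^{-100})$. By Lemma \ref{phase}, the estimate \eqref{local} at scale $\rho R$ also holds for $E_\Psi$. With \eqref{monotone} and Lemma \ref{packets}(2), it gives
\[
\int_B|E_\Psi g_B|^p\lesssim(\rho R)^\ga\|g_B\|_{(R)}^p\lesssim(\rho R)^\ga(Rm)^{4/7}\#\ZT_B.
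\]
Summing over $B$, we obtain
\begin{equation}\label{heavy}
\int_{B_R}|F^h|^p\lesssim R^{(1-\be)\ga+2\be^2}W.
\end{equation}

\subsection{The two-ends part}

For $Q\in\cq$ in the slab $\{t\in RI\}$, let $\mu(Q)$ be the number of tubes that meet $Q$ and for which $I$ is light. Each of them gives an incidence of $Y$ with cell $R^{-1}Q$. Hence $\sum_Q\mu(Q)\le\#Y$. Put $\mu=2\#Y/\#\cq$, and let $X$ be the union of the $Q\in\cq$ with $\mu(Q)\le\mu$. These are at least half of the cubes of $\cq$.

If $\mu<1$, then $F^l=O(R^{-100})$ on $X$, and \eqref{goal} follows from \eqref{heavy}. So assume $\mu\ge1$.

On a cube $Q\in\cq$, the function $F^l$ is a sum of $\mu(Q)$ wave packets plus $O(R^{-100})$. Apply Plancherel's theorem in $x$ for each $t$, together with Lemma \ref{packets}(2). This gives
\begin{equation}\label{L2}
\int_X|F^l|^2\lesssim1+\de R\sum_Q\mu(Q)\lesssim\de R\,\#Y.
\end{equation}
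Next apply Theorem \ref{refined} in each of the $\rho^{-1}$ slabs, to the tubes that are light there. This gives
\begin{equation}\label{L4}
\int_X|F^l|^4\lesssim\rho^{-1}R^\be\,\frac{\#Y}{\#\cq}\,\#\ZT.
\end{equation}
Since $p=\frac37\cdot2+\frac47\cdot4$, H\"older's inequality and \eqref{incidences} yield
\begin{align*}
\int_X|F^l|^p&\lesssim(\de R)^{3/7}\big(\rho^{-1}R^\be\#\ZT\big)^{4/7}\,\frac{\#Y}{(\#\cq)^{4/7}}\\
&\lesssim\de^{-\e}\rho^{-1}R^{4\be/7}(\de^2R)^{3/7}\,W\lesssim R^{3\be}W.
\end{align*}
The last step uses $\frac{\be^2}2+\be+\frac{4\be}7+\frac{6\be}7\le3\be$. Together with \eqref{heavy}, this proves \eqref{goal}, and hence Theorem \ref{local-thm}. \qed

\section{Appendix: Removing the loss in $R$}

The following argument is essentially Tao's \cite{Tao}. We include it to show that two derivatives of $\Phi$ suffice.

\begin{lemma}\label{removal}
Suppose that for all $\e>0$ and $D$, we have $\|E_\Phi f\|_{L^p(B)}\lesssim_{\e,D}R^\e\|f\|_p$ whenever $B$ is a ball of radius $R\ge1$ and $f$ is supported in $B(0,D)$. Let $\Omega$ be an axis-parallel square and let $q>p$. Then for $f$ supported in $\Omega$,
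\[
\|E_\Phi f\|_{L^q(\ZR^3)}\lesssim\|f\|_p\lesssim\|f\|_q.
\]
\end{lemma}

\begin{proof}
Write $E=E_\Phi$. Let $Z\subset\ZR^3$ be a $1$-separated set of $N\geq1$ points.

\step{Step 1: Widely separated balls.}
Let $R\geq1$, and let $\{z_j\}$ be at most $N$ points with mutual distances at least $N^2R^6$. We claim that
\begin{equation}\label{sparse}
\sum_j\sum_{z\in Z\cap B(z_j,R)}|Ef(z)|^p\lesssim_\e R^{p\e}\|f\|_p^p.
\end{equation}
Take a Schwartz function $\psi$ with $|\psi|\ge1$ on $B(0,1)$ and $\hat\psi$ supported in $B(0,1)$. Put $\psi_j=\psi((\cdot-z_j)/R)$, and $A_jf=\psi_jEf$ for $f\in L^2(\Omega)$. Direct estimation gives $\|\widehat{A_jf}\|_\infty\lesssim R\|f\|_\infty$. Plancherel's theorem in $x$ gives $\|A_j\|_{2\to2}^2\lesssim R$.

In each coordinate $\xi_i$, the phase $x\cdot\xi+t\Phi(\xi)$ has a monotone derivative, and a second derivative of size at least $|t|/2$. So van der Corput's first and second derivative tests give $|E\mathbf 1_\Omega(z)|\lesssim(1+|z|)^{-1/2}$. The operator $A_jA_{j'}^*$ has kernel $\psi_j(z)E\mathbf 1_\Omega(z-z')\overline{\psi_{j'}(z')}$. For $j\ne j'$, its Hilbert--Schmidt norm is therefore $\lesssim R^4|z_j-z_{j'}|^{-1/2}\le R/N$. By Schur's test, $\sum_j\|A_jf\|_2^2\lesssim R\|f\|_2^2$. Interpolation now gives
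\begin{equation}\label{interp}
\sum_j\|\widehat{A_jf}\|_p^p\lesssim R^{p-1}\|f\|_p^p.
\end{equation}

Slice the support of $\widehat{A_jf}$ into the graphs of $\Phi+\tau$, $|\tau|\lesssim1/R$. The hypothesis on each slice and H\"older's inequality in $\tau$ give
\[
\|A_jf\|_{L^p(B)}^p\lesssim R^{p\e+1-p}\|\widehat{A_jf}\|_p^p
\]
for every $R$-ball $B$. By the decay of $\psi$, the same bound holds for $\|\psi_j^2Ef\|_{L^p(\ZR^3)}^p$. The function $\psi_j^2Ef$ has Fourier support in a fixed ball, so its $L^p$ norm controls its $\ell^p(Z)$ norm. With \eqref{interp}, this proves \eqref{sparse}.

\step{Step 2: Covering $Z$.}
Fix an integer $k\ge3$. Let $R_0=1$ and $R_{i+1}=2N^2(2R_i)^6$, and put $n_i(z)=\#(Z\cap B(z,R_i))$. Since $1\le n_i\le N$ on $Z$, the sets
\[
Z_i=\{z\in Z:n_{i+1}(z)\le N^{1/k}n_i(z)\},\qquad0\le i<k,
\]
cover $Z$. List a maximal $2R_i$-separated subset of $Z_i$ in decreasing order of $n_i$.

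Given a listed point $z$, consider $z$ and the earlier points within $R_{i+1}/2$ of it. Their open $R_i$-balls are disjoint and lie in $B(z,R_{i+1})$. Each contains at least $n_i(z)$ points of $Z$, so there are at most $N^{1/k}$ of them. Greedy coloring thus splits the list into at most $N^{1/k}$ sets, each $R_{i+1}/2$-separated.

Apply \eqref{sparse} to each of these sets, with $R=2R_i$. Since $R_k\le(2N)^{C_k}$, choosing $\e$ small in terms of $k$ gives
\[
\sum_{z\in Z}|Ef(z)|^p\lesssim_kN^{2/k}\|f\|_p^p.
\]

\step{Step 3: Level sets.}
Let $\|f\|_p=1$ and $\lambda>0$. By Step 2, every $1$-separated subset of $\{|Ef|>\lambda\}$ has $O_k(\lambda^{-pk/(k-2)})$ points. Taking a maximal one, we see that the measure of this set obeys the same bound. As $\|Ef\|_\infty\lesssim1$, it follows that $\|Ef\|_q\lesssim1$ for all $q>pk/(k-2)$. Since $k$ is arbitrary, the lemma follows.
\end{proof}

\end{document}
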